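\documentclass[a4paper]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\title{A small ultrapower at $\aleph_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Theorem}{Theorem}
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\rest}{\mathord{\upharpoonright}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Fn}{Fn}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Col}{Col}

\begin{document}
\begin{abstract}
Relative to infinitely many Woodin cardinals, we obtain a model with a uniform ultrafilter $\UU$ on $\omega_1$ such that the ultrapower $\omega_1^{\omega_1}/\UU$ has fewer than $2^{\aleph_1}$ elements.
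In this model the symmetric group on $\omega_1$ fails to have the small index property.
Relative to a huge cardinal, both conclusions can hold at all of $\aleph_1, \aleph_2, \aleph_3, \dots$ simultaneously.
\end{abstract}
\maketitle

\section{Introduction} \label{sec:intro}
This paper shows that the ultrapower of $\omega_1$ by a uniform ultrafilter on $\omega_1$ need not have the largest possible size, and that the same is true at other successors of regular cardinals.
We begin by fixing terminology.

\begin{Def} \label{def:small}
Let $\kappa$ be an infinite regular cardinal and let $\UU$ be an ultrafilter on $\kappa$ which is \emph{uniform}, that is, contains no set of size less than $\kappa$.
For a cardinal $\nu$, let $\nu^\kappa/\UU$ be the set of functions from $\kappa$ to $\nu$ taken modulo equality on a set in $\UU$.
We say that $\UU$ \emph{has a small ultrapower} if
\[
 |\kappa^\kappa/\UU| < 2^\kappa .
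\]
The group $\Sym(\kappa)$ of all permutations of $\kappa$ has the \emph{small index property} if each of its subgroups of index less than $2^\kappa$ contains the pointwise stabilizer of some set of size less than $\kappa$.
\end{Def}

The problem of finding the sizes of ultrapowers goes back to Frayne, Morel and Scott~\cite{FMS} and to Keisler~\cite{Keisler}.
A regular ultrafilter never has a small ultrapower.
Neither does any uniform ultrafilter on $\kappa$ when $2^{<\kappa} = \kappa$, because the functions $\alpha \mapsto A \cap \alpha$, for $A \subseteq \kappa$, are eventually different.
On the side of groups, Semmes~\cite{Semmes} and Dixon, Neumann and Thomas~\cite{DNT} proved that $\Sym(\omega)$ has the small index property, and it was asked in \cite{DNT} whether this extends to uncountable cardinals.
The two problems are really one: the small index property fails at $\kappa$ exactly when some uniform ultrafilter on $\kappa$ has a small ultrapower (see Proposition~\ref{prop:equiv}).

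Shelah and Thomas~\cite{ST} showed that the property can fail at $\aleph_{\omega+1}$.
They used an indecomposable ultrafilter, which Ben-David and Magidor~\cite{BM} had obtained from a supercompact cardinal.
This approach cannot reach below $\aleph_\omega$, since a uniform ultrafilter on $\aleph_n$ is $\aleph_k$-decomposable for every $k \leq n$ (see \cite{KP}).
As far as we know, the problem has remained open at every $\aleph_n$ with $0 < n < \omega$.

There is a separate line of work which makes $\omega^\kappa/\UU$ small.
Laver~\cite{Laver} obtained $|\omega^{\omega_1}/\UU| = \aleph_1$ from an $\aleph_1$-dense ideal on $\omega_1$ together with a guessing principle, and Huberich~\cite{Hub1, Hub2} obtained $|\omega^{\omega_1}/\UU| = 2^{\aleph_0}$ from the ideal alone.
Foreman~\cite{For98} and Eskew and Hayut~\cite{EH} found similar ultrafilters on $\aleph_2$ and on all $\aleph_n$.
These results do not give small ultrapowers in the sense of Definition~\ref{def:small}.
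At $\omega_1$ one needs $\aleph_{\omega_1} \leq 2^{\aleph_0} < 2^{\aleph_1}$ (see Proposition~\ref{prop:optimal}), and adding the required Cohen reals destroys the density of the ideal.

We settle the problem at every $\aleph_n$, relative to large cardinals.
From infinitely many Woodin cardinals we get a model with a uniform ultrafilter $\UU$ on $\omega_1$ such that
\[
 |\omega_1^{\omega_1}/\UU| = 2^{\aleph_0} = \aleph_{\omega_1} < 2^{\aleph_1}.
\]
This is the least possible size of a small ultrapower at $\omega_1$, and some large cardinal hypothesis is necessary.
From a huge cardinal we get small ultrapowers at all $\aleph_n$, $0<n<\omega$, in a single model, and also at any one successor of a regular cardinal.

The main idea comes from Raghavan and Shelah~\cite{RS}, who developed the argument of \cite{ST} into a general bound on the ultrafilter number.
They add $\mu$ Cohen subsets of $\lambda$, where $\mu$ is a singular strong limit with $\lambda < \cf(\mu) < \kappa < \mu$, so that $2^\lambda = \mu < 2^\kappa$.
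The forcing is filtered by $\cf(\mu)$ small pieces.
An indecomposable filter confines each name, on a large set, to one piece, and so modulo an ultrafilter there are only $\mu$ names to count.
We keep the forcing and the count, but in our main case $\cf(\mu) = \kappa = \omega_1$ and indecomposability is not available.
So we filter the \emph{functions} from $\kappa$ to $\mu$ instead, by regarding them as branches of a tree with $\cf(\mu)$ levels of size $\mu$.
Each name leaves a trace on one level, and we build an ultrafilter in the extension which identifies any two names with the same trace.

Two more devices are borrowed.
Meeting finitely many requirements in increasing order of their levels is Huberich's method for dense ideals.
Separating a small set of coordinates on one level of a tree is familiar from the theorem of Engelking and Kar{\l}owicz~\cite{EK}.

\section{A general construction} \label{sec:general}
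In this section we show that an ideal whose quotient resembles the product of a poset of size $\lambda^+$ with a large Cohen poset can be used to build an ultrafilter with few functions into $\lambda$.
No forcing extension is involved yet.
The result will be applied in Sections~\ref{sec:aleph1} and~\ref{sec:others}.

Throughout, $\lambda$ is an infinite cardinal with $\lambda^{<\lambda} = \lambda$, and $\kappa > \lambda$ is regular.
For the results about the $\aleph_n$ it is enough to take $\lambda = \omega$.
As in \cite{Kunen}, $\Fn(X, 2, \lambda)$ is the set of partial functions from $X$ to $2$ of size less than $\lambda$.
All ideals are proper.
If $J$ is an ideal on $\kappa$, a set is \emph{$J$-positive} if it is not in $J$, and $A \subseteq_J B$ means $A \setminus B \in J$.
We call $J$ \emph{uniform} if it contains every subset of $\kappa$ of size less than $\kappa$.

\begin{Def} \label{def:presentation}
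Let $J$ be an ideal on $\kappa$.
A \emph{$\lambda$-presentation} of $J$ consists of a preorder $\preceq$ on $\lambda^+$, a set $X$, and a set $[\xi, q] \subseteq \kappa$ for each pair $(\xi, q)$ in $\QQ = \lambda^+ \times \Fn(X, 2, \lambda)$.
We write $(\eta, r) \leq (\xi, q)$ if $\eta \preceq \xi$ and $r \supseteq q$, and we require:
\begin{enumerate}
 \item $|X| \leq 2^{\lambda^+}$;
 \item $[\xi, q]$ is $J$-positive for every $(\xi, q) \in \QQ$;
 \item if $(\eta, r) \leq (\xi, q)$, then $[\eta, r] \subseteq_J [\xi, q]$;
 \item for every $f: \kappa \to \lambda$ and $(\xi, q) \in \QQ$, there are $(\eta, r) \leq (\xi, q)$ and $i < \lambda$ such that $[\eta, r] \subseteq_J f^{-1}\{i\}$.
\end{enumerate}
\end{Def}

When $X$ is empty, the next theorem is essentially Huberich's.
The point here is that $X$ may be larger than the bound in the conclusion.

\begin{Theorem} \label{thm:general}
Suppose that an ideal $J$ on $\kappa$ has a $\lambda$-presentation.
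Then there is an ultrafilter $\UU$ on $\kappa$ such that $\UU \cap J = \emptyset$ and $|\lambda^\kappa/\UU| \leq 2^\lambda$.
\end{Theorem}
\begin{proof}
By (1) we may assume that the elements of $X$ are functions from $\lambda^+$ to $2$.
For $\gamma < \lambda^+$, call $q \in \Fn(X, 2, \lambda)$ \emph{$\gamma$-coherent} if $q(x) = q(y)$ whenever $x, y \in \dom(q)$ and $x \rest \gamma = y \rest \gamma$.
In that case
\[
 q^\gamma = \{ (x \rest \gamma, q(x)) : x \in \dom(q) \}
\]
belongs to $\Fn({}^\gamma 2, 2, \lambda)$.
A $\gamma$-coherent $q$ is $\gamma'$-coherent for every $\gamma' \geq \gamma$.

Let $f: \kappa \to \lambda$.
For a large regular $\chi$, choose $N \prec H(\chi)$ of size $\lambda$ which includes $\lambda + 1$, is closed under sequences of length less than $\lambda$, and contains $f$, $J$ and the presentation.
Put $\gamma_f = N \cap \lambda^+$ and $X_f = N \cap X$.
Then $\gamma_f$ is an ordinal with $0 < \gamma_f < \lambda^+$, and the following hold.
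\begin{itemize}
 \item[(a)] The map $x \mapsto x \rest \gamma_f$ is one-to-one on $X_f$.
 \item[(b)] If $\xi < \gamma_f$ and $q \in \Fn(X_f, 2, \lambda)$, then there are $\eta < \gamma_f$, $r \in \Fn(X_f, 2, \lambda)$ and $i < \lambda$ such that $(\eta, r) \leq (\xi, q)$ and $[\eta, r] \subseteq_J f^{-1}\{i\}$.
\end{itemize}
For (a), the first place where two members of $X_f$ differ lies in $N$.
For (b), the pair $(\xi, q)$ lies in $N$, so (4) has a witness $(\eta, r)$ in $N$, and $\dom(r) \subseteq N$ because $\lambda \subseteq N$.

By (a), every member of $\Fn(X_f, 2, \lambda)$ is $\gamma_f$-coherent.
Define
\[
 T_f = \left\{ (\eta, r^{\gamma_f}, i) : \eta < \gamma_f,\ r \in \Fn(X_f, 2, \lambda),\ i < \lambda,\ [\eta, r] \subseteq_J f^{-1}\{i\} \right\},
\]
and call $(\gamma_f, T_f)$ the \emph{trace} of $f$.
We have $|T_f| \leq \lambda$, and $T_f$ is a subset of $\gamma_f \times \Fn({}^{\gamma_f} 2, 2, \lambda) \times \lambda$, which has size at most $2^\lambda$.
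So there are at most $\lambda^+ \cdot (2^\lambda)^\lambda = 2^\lambda$ traces.

\begin{Claim} \label{claim:fip}
Let $m < \omega$.
Suppose that for each $k < m$ the functions $f_k, f'_k: \kappa \to \lambda$ have the same trace, and let $E_k = \{\alpha < \kappa : f_k(\alpha) = f'_k(\alpha)\}$.
Then $\bigcap_{k < m} E_k$ is $J$-positive.
\end{Claim}
\begin{proof}
Write $\gamma_k = \gamma_{f_k} = \gamma_{f'_k}$ and renumber so that $\gamma_0 \leq \dots \leq \gamma_{m-1}$.
Starting with $(\xi_0, q_0) = (0, \emptyset)$, we choose $(\xi_{k+1}, q_{k+1}) \leq (\xi_k, q_k)$ for $k < m$ so that
\[
 \xi_{k+1} < \gamma_k, \qquad q_{k+1} \text{ is $\gamma_k$-coherent}, \qquad [\xi_{k+1}, q_{k+1}] \subseteq_J E_k .
\]
This suffices, for then $[\xi_m, q_m] \subseteq_J \bigcap_{k<m} E_k$ by (3), and (2) applies.

Suppose that $(\xi_k, q_k)$ has been chosen, and write $\gamma, f, f'$ for $\gamma_k, f_k, f'_k$.
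Because the levels are nondecreasing, $\xi_k < \gamma$ and $q_k$ is $\gamma$-coherent.
Let $t = q_k^\gamma$ and
\[
 q = \{ (x, t(x \rest \gamma)) : x \in X_f \text{ and } x \rest \gamma \in \dom(t) \}.
\]
By (a), $|q| \leq |t| < \lambda$.
Apply (b) to $(\xi_k, q)$ to get $\eta$, $r$ and $i$.
Then $(\eta, r^\gamma, i) \in T_f = T_{f'}$.
So there is $r' \in \Fn(X_{f'}, 2, \lambda)$ with $(r')^\gamma = r^\gamma$ and $[\eta, r'] \subseteq_J (f')^{-1}\{i\}$.

If $x \in \dom(r)$ and $x \rest \gamma \in \dom(t)$, then $x \in \dom(q)$, so $r(x) = q(x) = t(x \rest \gamma)$.
Hence $s = t \cup r^\gamma$ is a function.
Each of $q_k$, $r$ and $r'$ is a restriction of the partial function $x \mapsto s(x \rest \gamma)$.
Therefore $q_{k+1} = q_k \cup r \cup r'$ is a $\gamma$-coherent member of $\Fn(X, 2, \lambda)$.
Put $\xi_{k+1} = \eta$.
Then $(\xi_{k+1}, q_{k+1})$ is below $(\xi_k, q_k)$, $(\eta, r)$ and $(\eta, r')$.
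By (3),
\[
 [\xi_{k+1}, q_{k+1}] \subseteq_J f^{-1}\{i\} \cap (f')^{-1}\{i\} \subseteq E_k . \qedhere
\]
\end{proof}

By Claim~\ref{claim:fip}, there is an ultrafilter $\UU$ which contains the complement of every member of $J$, and contains $\{\alpha : f(\alpha) = f'(\alpha)\}$ whenever $f$ and $f'$ have the same trace.
The class of a function modulo $\UU$ is determined by its trace, so $|\lambda^\kappa/\UU| \leq 2^\lambda$.
\end{proof}

\section{A small ultrapower at $\aleph_1$} \label{sec:aleph1}
We now show that adding a singular number of Cohen subsets of $\lambda$ turns a suitable dense ideal into an ideal with a $\lambda$-presentation.

\begin{Def} \label{def:adequate}
An ideal $I$ on $\kappa$ is \emph{$\lambda$-adequate} if it is uniform and $\lambda^+$-complete, and there are $I$-positive sets $D_\xi$, for $\xi < \lambda^+$, such that:
\begin{itemize}
 \item[(i)] for every $I$-positive $E$ there is $\xi$ with $D_\xi \subseteq_I E$;
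 \item[(ii)] every $\subseteq_I$-decreasing sequence of fewer than $\lambda$ of the sets $D_\xi$ has an $I$-positive $\subseteq_I$-lower bound.
\end{itemize}
\end{Def}

For $\lambda = \omega$ clause (ii) is automatic.
Thus the $\omega$-adequate ideals are the uniform, countably complete, $\aleph_1$-dense ideals.
The description of the quotient in the next lemma is in the spirit of Foreman's duality theorem (see \cite{For10}), but we give a direct proof.

\begin{Lemma} \label{lem:presentation}
Suppose that $I$ is a $\lambda$-adequate ideal on $\kappa$ and that $\mu > \kappa$ is a strong limit cardinal of cofinality $\lambda^+$.
Let $G$ be generic over $\V$ for $\PP = \Fn(\mu, 2, \lambda)$.
Then in $\V[G]$ we have $\lambda^{<\lambda} = \lambda$ and $2^\lambda = \mu < 2^{\lambda^+}$, and the ideal $J$ generated by $I$ is uniform and has a $\lambda$-presentation.
\end{Lemma}
\begin{proof}
The poset $\PP$ is $\lambda$-closed and $\lambda^+$-c.c.
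So it preserves cofinalities and adds no sequences of length less than $\lambda$ from $\V$.
Since $\mu^\lambda = \mu$ in $\V$, the usual count of names gives $2^\lambda = \mu$ in $\V[G]$, and then $2^{\lambda^+} = \mu^{\lambda^+} > \mu$ there.
By the chain condition, each subset of $\kappa$ of size less than $\kappa$ is covered by such a set in $\V$.
Hence $J$ is uniform.

Work in $\V$ for the moment, where ``positive'' will mean $I$-positive.
Fix the sets $D_\xi$ and let $\eta \preceq \xi$ mean $D_\eta \subseteq_I D_\xi$.
Call a function $g$ \emph{diffuse} if its domain is a positive subset of $\kappa$, its values lie in $\mu$, and $g^{-1}\{\zeta\} \in I$ for all $\zeta < \mu$.
Let $X$ be a maximal family of diffuse functions such that any two distinct members agree only on a set in $I$.
We have:
\begin{itemize}
 \item[($\dagger$)] if $E$ is positive and $h: E \to \mu$, then there is a positive $E' \subseteq E$ such that $h \rest E'$ is either constant or a restriction of a member of $X$.
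\end{itemize}
Indeed, either some fibre of $h$ is positive, or $h$ is diffuse and maximality applies.
As $\mu$ is a strong limit, $|X| \leq 2^\mu = \mu^{\lambda^+}$ in $\V$.
So $|X| \leq 2^{\lambda^+}$ in $\V[G]$, which is (1) of Definition~\ref{def:presentation}.

The set $\Fn(X, 2, \lambda)$ is the same in $\V$ and $\V[G]$.
In $\V[G]$, let $c = \bigcup G$, a function from $\mu$ to $2$, and define
\[
 [\xi, q] = \left\{ \alpha \in D_\xi : c(g(\alpha)) = q(g) \text{ for every } g \in \dom(q) \text{ with } \alpha \in \dom(g) \right\}.
\]
If $(\eta, r) \leq (\xi, q)$, then $[\eta, r] \setminus [\xi, q] \subseteq D_\eta \setminus D_\xi$.
This gives (3).

We prove (2) and (4) by density arguments in $\V$.
Fix $(\xi, q)$ and $p \in \PP$.
Remove from $D_\xi$ every $\alpha$ at which two distinct members of $\dom(q)$ agree, and every $\alpha$ at which some member of $\dom(q)$ takes a value in $\dom(p)$.
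We have removed fewer than $\lambda$ sets in $I$, so the remaining set $E^*$ is positive.
For $\alpha \in E^*$,
\[
 p^*_\alpha = p \cup \{ (g(\alpha), q(g)) : g \in \dom(q) \text{ and } \alpha \in \dom(g) \}
\]
is a condition extending $p$ and forcing $\alpha \in [\xi, q]$.
Given $B \in I$, we can take $\alpha \in E^* \setminus B$.
So it is dense to force $[\xi, q] \not\subseteq B$, and (2) follows.

For (4), let $\dot f$ be a name for a function from $\kappa$ to $\lambda$.
For each $\alpha \in E^*$ choose a condition $p_\alpha \supseteq p^*_\alpha$ which decides $\dot f(\alpha)$.
Consider the decided value, the order type of $\dom(p_\alpha)$, and the sequence of values of $p_\alpha$ along the increasing enumeration of its domain.
There are only $\lambda$ possibilities for this triple, and $I$ is $\lambda^+$-complete.
Hence there are a positive $E \subseteq E^*$, ordinals $i, l < \lambda$, a function $\varepsilon: l \to 2$, and functions $h_j: E \to \mu$ for $j < l$, such that for all $\alpha \in E$ the sequence $\langle h_j(\alpha) : j < l \rangle$ is strictly increasing,
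\[
 p_\alpha = \{ (h_j(\alpha), \varepsilon(j)) : j < l \}, \qquad \text{and} \qquad p_\alpha \Vdash \dot f(\alpha) = i .
\]

Now choose a $\preceq$-decreasing sequence $\langle \xi_j : j \leq l \rangle$ as follows.
Take $D_{\xi_0} \subseteq_I E$.
Given $\xi_j$ with $j < l$, apply ($\dagger$) to $h_j \rest (E \cap D_{\xi_j})$ to get a positive set $E_j$, and take $D_{\xi_{j+1}} \subseteq_I E_j$.
At limit stages use (ii) and (i).
Let $\eta = \xi_l$ and $F = D_\eta \cap E \cap \bigcap_{j < l} E_j$.
Then $\eta \preceq \xi$ and $D_\eta \setminus F \in I$, so $F$ is positive.
Let $K$ be the set of $j < l$ such that $h_j$ has a constant value $\zeta_j$ on $E_j$.
For $j \in l \setminus K$, fix $g_j \in X$ with $h_j \rest E_j \subseteq g_j$.
Put
\[
 p' = p \cup \{ (\zeta_j, \varepsilon(j)) : j \in K \}, \qquad r = q \cup \{ (g_j, \varepsilon(j)) : j \in l \setminus K \}.
\]
To see that these are functions, pick any $\alpha \in F$.
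We have $p' \subseteq p_\alpha$.
The $g_j$ are distinct, because their values $h_j(\alpha)$ at $\alpha$ are distinct.
If $g_j \in \dom(q)$, then $q(g_j) = p^*_\alpha(g_j(\alpha)) = p_\alpha(h_j(\alpha)) = \varepsilon(j)$.
Thus $p'$ is a condition extending $p$, and $(\eta, r) \leq (\xi, q)$.

Suppose that $p' \in G$ and $\alpha \in [\eta, r] \cap F$.
Then $c(h_j(\alpha)) = \varepsilon(j)$ for all $j < l$.
For $j \in K$ this holds because $p' \in G$, and for the other $j$ it holds because $\alpha \in [\eta, r]$ and $g_j(\alpha) = h_j(\alpha)$.
So $p_\alpha \in G$ and $\dot f[G](\alpha) = i$.
Since $[\eta, r] \setminus F \subseteq D_\eta \setminus F \in I$, we have shown that $p'$ forces $[\eta, r] \subseteq_J \dot f^{-1}\{i\}$.
As $p$ was arbitrary, (4) holds in $\V[G]$.
\end{proof}

\begin{Theorem} \label{thm:main}
Suppose that $\kappa$ carries a $\lambda$-adequate ideal and that $\mu > \kappa$ is a strong limit cardinal of cofinality $\lambda^+$.
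Then $\Fn(\mu, 2, \lambda)$ forces that there is a uniform ultrafilter $\UU$ on $\kappa$ with
\[
 |\kappa^\kappa/\UU| \leq \mu = 2^\lambda < 2^\kappa .
\]
\end{Theorem}
\begin{proof}
Work in the extension $\V[G]$.
By Lemma~\ref{lem:presentation}, $\mu = 2^\lambda < 2^{\lambda^+} \leq 2^\kappa$.
By the same lemma and Theorem~\ref{thm:general}, there is a uniform ultrafilter $\UU$ on $\kappa$ with $|\lambda^\kappa/\UU| \leq \mu$.

Let $f: \kappa \to \kappa$.
By the $\lambda^+$-chain condition there is $H: \kappa \times \lambda \to \kappa$ in $\V$ such that $f(\alpha) \in \{H(\alpha, i) : i < \lambda\}$ for every $\alpha$.
Choose $e: \kappa \to \lambda$ with $f(\alpha) = H(\alpha, e(\alpha))$ for every $\alpha$.
The class of $f$ modulo $\UU$ is determined by $H$ together with the class of $e$.
There are $(2^\kappa)^{\V} < \mu$ possibilities for $H$ and at most $\mu$ for the class of $e$.
Hence $|\kappa^\kappa/\UU| \leq \mu$.
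\end{proof}

At $\omega_1$ the ideal is supplied by the following theorem.

\begin{Theorem}[Woodin~\cite{Woodin}] \label{thm:woodin}
If $\ZFC$ is consistent with the existence of infinitely many Woodin cardinals, then it is consistent with the statement that the nonstationary ideal on $\omega_1$ is $\aleph_1$-dense.
\end{Theorem}

\begin{Cor} \label{cor:aleph1}
Relative to infinitely many Woodin cardinals, it is consistent that $2^{\aleph_0} = \aleph_{\omega_1}$, $2^{\aleph_1} = \aleph_{\omega_1 + 1}$, and some uniform ultrafilter $\UU$ on $\omega_1$ satisfies $|\omega_1^{\omega_1}/\UU| = \aleph_{\omega_1}$.
\end{Cor}
\begin{proof}
By Theorem~\ref{thm:woodin}, start with an $\omega$-adequate ideal $I$ on $\omega_1$.
We first adjust the cardinal arithmetic.
Adding a Cohen subset of $\omega_2$ makes $2^{\aleph_1} = \aleph_2$ and adds no subsets of $\omega_1$, so $I$ remains $\omega$-adequate.
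Then pass to $L[A]$, where $A \subseteq \omega_2$ codes $\mathcal{P}(\omega_1)$ and $I$.
There $I$ is still $\omega$-adequate, and $2^\nu = \nu^+$ for all $\nu \geq \aleph_2$.

Over this model apply Theorem~\ref{thm:main} with $\lambda = \omega$, $\kappa = \omega_1$ and $\mu = \aleph_{\omega_1}$.
Counting names gives $2^{\aleph_1} = \mu^+$.
Finally $\UU$ is countably incomplete, so it projects to a nonprincipal ultrafilter on $\omega$, and hence $|\omega_1^{\omega_1}/\UU| \geq 2^{\aleph_0} = \mu$.
\end{proof}

The singular cardinal in Corollary~\ref{cor:aleph1} is not an artifact of the method.
The argument which shows this is Baumgartner's~\cite{Baumgartner}.

\begin{Prop} \label{prop:optimal}
If a uniform ultrafilter $\UU$ on $\omega_1$ has a small ultrapower, then $\aleph_{\omega_1} \leq 2^{\aleph_0} \leq |\omega_1^{\omega_1}/\UU|$.
\end{Prop}
\begin{proof}
Let $\theta = |\omega_1^{\omega_1}/\UU| < 2^{\aleph_1}$.
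As above, $2^{\aleph_0} \leq \theta$.
Suppose that $2^{\aleph_0} < \aleph_{\omega_1}$.
Let $\nu$ be the least cardinal which has $\theta^+$ subsets of size $\aleph_1$ with pairwise countable intersections.
The branches of the tree ${}^{<\omega_1}2$ show that $\nu \leq 2^{\aleph_0}$.

If $\nu > \omega_1$, then $\cf(\nu) \neq \omega_1$, so each set in the family has an uncountable subset bounded in $\nu$.
Since $\nu \leq \theta$, one bound works for $\theta^+$ of the sets, contrary to the minimality of $\nu$.
So $\nu = \omega_1$.
The increasing enumerations of two sets in the family agree only on a countable set.
They therefore give $\theta^+$ distinct elements of $\omega_1^{\omega_1}/\UU$, a contradiction.
\end{proof}

\section{Small ultrapowers at other successor cardinals} \label{sec:others}
Theorem~\ref{thm:main} allows $\kappa$ to be larger than $\lambda^+$, and it allows $\lambda$ to be uncountable.
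Ideals for both situations have been constructed by Eskew and Hayut.

\begin{Theorem}[Eskew and Hayut~\cite{EH}] \label{thm:EH}
If $\ZFC$ is consistent with the existence of a huge cardinal, then it is consistent with the conjunction of the following.
\begin{enumerate}
 \item For $0 < n < \omega$, there is a uniform, countably complete, $\aleph_1$-dense ideal on $\aleph_n$.
 \item For every regular $\nu$, there is a uniform normal ideal $I$ on $\nu^+$ such that $\mathcal{P}(\nu^+)/I$ has a dense subset isomorphic to $\Col(\nu, \nu^+)$.
\end{enumerate}
\end{Theorem}

\begin{Theorem} \label{thm:others}
Assume that (1) and (2) of Theorem~\ref{thm:EH} hold.
\begin{enumerate}
 \item There is a c.c.c.\ extension in which every $\aleph_n$ with $0 < n < \omega$ carries a uniform ultrafilter with a small ultrapower.
 \item For every regular $\nu$, there is a $\nu$-closed, cofinality preserving forcing which adds a uniform ultrafilter on $\nu^+$ with a small ultrapower.
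\end{enumerate}
\end{Theorem}
\begin{proof}
For (1), let $\mu = \beth_{\omega_1}$ and force with $\Fn(\mu, 2, \omega)$.
The poset does not depend on $n$, and Theorem~\ref{thm:main} applies to it with $\lambda = \omega$ and $\kappa = \aleph_n$ for each $n > 0$.

For (2), let $I$ be the given ideal on $\nu^+$.
We check that $\nu^{<\nu} = \nu$.
Otherwise there are $\rho < \nu$ and an injection $\alpha \mapsto z_\alpha$ of $\nu^+$ into ${}^\rho 2$.
Using a decreasing sequence of length $\rho + 1$ in the $\nu$-closed dense set, we find a positive set on which each coordinate of $z_\alpha$ is constant modulo $I$.
By completeness, $z_\alpha$ is constant on a positive set, which is impossible.
It follows that $\Col(\nu, \nu^+)$ has size $\nu^+$ and that $I$ is $\nu$-adequate.
Apply Theorem~\ref{thm:main} with $\lambda = \nu$, $\kappa = \nu^+$ and $\mu = \beth_{\nu^+}$.
\end{proof}

\section{Subgroups of small index} \label{sec:groups}
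We turn to symmetric groups.
For $A \subseteq \kappa$, let $\Sym(A)$ be the group of permutations of $\kappa$ which move only points of $A$.
We use two standard facts.
First, if $|A| = \kappa$, then every proper normal subgroup of $\Sym(A)$ consists of permutations moving fewer than $\kappa$ points, and so has index $2^\kappa$ (Baer~\cite{Baer}).
Second, if $A, B \subseteq \kappa$ and $|A \cap B| = \kappa$, then $\Sym(A)$ and $\Sym(B)$ together generate $\Sym(A \cup B)$ (see \cite{DNT}).

The next proposition follows the lines of \cite{DNT} and \cite{ST}, and we claim no originality for it.
The proof is included for completeness.

\begin{Prop} \label{prop:equiv}
The small index property fails for $\Sym(\kappa)$ if and only if some uniform ultrafilter on $\kappa$ has a small ultrapower.
\end{Prop}
\begin{proof}
Let $\UU$ be a uniform ultrafilter on $\kappa$ and let $\Gamma$ be its stabilizer in $\Sym(\kappa)$.
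Two permutations which agree on a set in $\UU$ send $\UU$ to the same ultrafilter.
So the index of $\Gamma$ is at most $|\kappa^\kappa/\UU|$.
Given $\Delta \subseteq \kappa$ of size less than $\kappa$, split $\kappa \setminus \Delta$ into two sets of size $\kappa$.
Exactly one of them is in $\UU$, so a permutation which exchanges them and fixes $\Delta$ pointwise is not in $\Gamma$.
This proves one direction.

Conversely, let $\Gamma$ be a subgroup of index $\theta < 2^\kappa$ which witnesses the failure of the small index property.
Put $\AAA = \{A \in [\kappa]^\kappa : \Sym(A) \subseteq \Gamma\}$.
This family is invariant under $\Gamma$, and the complement of each of its members has size $\kappa$.

We show that any sequence $\langle A_i : i < \kappa \rangle$ of disjoint sets of size $\kappa$ has a member in $\AAA$.
Suppose first that for every $i$ some permutation $\sigma_i$ of $A_i$ is not the restriction of an element of $\Gamma$.
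For $Y \subseteq \kappa$, let $\sigma_Y$ act as $\sigma_i$ on $A_i$ for $i \in Y$, and as the identity elsewhere.
If $i \in Z \setminus Y$, then $\sigma_Y^{-1}\sigma_Z$ restricts to $\sigma_i$, so it is not in $\Gamma$.
This gives $2^\kappa$ cosets, which is too many.
Hence for some $i$, every permutation of $A_i$ extends to an element of $\Gamma$.
Then $\Gamma \cap \Sym(A_i)$ is normal in $\Sym(A_i)$ and has index at most $\theta$ in it.
By the first fact, $A_i \in \AAA$.

In particular $\AAA$ is nonempty.
Given $A, B \in \AAA$, apply the last paragraph to $\kappa$ disjoint sets, each of which meets both $A$ and $B$ in $\kappa$ points.
One of these sets is in $\AAA$, and two uses of the second fact give $A \cup B \in \AAA$.
So there is a uniform ultrafilter $\UU$ containing $\kappa \setminus A$ for every $A \in \AAA$.

Fix $C \in \AAA$, let $B = \kappa \setminus C$, and fix a bijection $b: B \times \kappa \to \kappa$.
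For each $f: \kappa \to \kappa$, choose a permutation $\pi_f$ of $\kappa$ with $\pi_f(\alpha) = b(\alpha, f(\alpha))$ for all $\alpha \in B$.
Suppose that $\pi_f^{-1}\pi_g \in \Gamma$.
Then $A = \pi_f^{-1}\pi_g[C]$ is in $\AAA$, so $B \setminus A \in \UU$.
For $\alpha \in B \setminus A$ we have $\pi_f(\alpha) \in \pi_g[B]$, and therefore $f(\alpha) = g(\alpha)$.
Thus the coset $\pi_f\Gamma$ determines the class of $f$, and $|\kappa^\kappa/\UU| \leq \theta$.
\end{proof}

\begin{Cor} \label{cor:groups}
Relative to infinitely many Woodin cardinals, it is consistent that $\Sym(\omega_1)$ does not have the small index property.
Relative to a huge cardinal, it is consistent that no $\Sym(\omega_n)$ with $0 < n < \omega$ has it.
\end{Cor}
\begin{proof}
Combine Proposition~\ref{prop:equiv} with Corollary~\ref{cor:aleph1} and Theorems~\ref{thm:EH} and~\ref{thm:others}.
\end{proof}

Raghavan and Shelah~\cite{RS} wondered whether a failure of the small index property at $\kappa$ might imply that some uniform ultrafilter on $\kappa$ is generated by fewer than $2^\kappa$ sets.
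Our model shows that there is no such implication at $\omega_1$.

\begin{Prop} \label{prop:character}
In the model of Corollary~\ref{cor:aleph1}, no uniform ultrafilter on $\omega_1$ is generated by fewer than $2^{\aleph_1}$ sets.
\end{Prop}
\begin{proof}
Recall that $2^{\aleph_1} = \mu^+$ in this model.
Let $\langle A_i : i < \mu \rangle$ be a sequence of uncountable subsets of $\omega_1$ in $\V[G]$.
By the chain condition there is a sequence $\langle S_i : i < \mu \rangle$ in $\V$ of subsets of $\mu$ of size $\aleph_1$ such that $A_i \in \V[c \rest S_i]$ for each $i$, where $c = \bigcup G$.
In $\V$, choose distinct ordinals $\zeta_\delta \in \mu \setminus \bigcup_{i < \aleph_\delta} S_i$ for $\delta < \omega_1$.
Let $B = \{\delta < \omega_1 : c(\zeta_\delta) = 1\}$.
For each $i$, we have $\zeta_\delta \notin S_i$ for all but countably many $\delta$.
By genericity over $\V[c \rest S_i]$, the set $A_i$ meets both $B$ and its complement.
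So the sets $A_i$ do not generate an ultrafilter.
\end{proof}

\section{Remarks and questions} \label{sec:questions}
Large cardinals cannot be removed from Corollary~\ref{cor:aleph1}.
An ultrafilter with a small ultrapower is not regular, and Deiser and Donder~\cite{DD} showed that a nonregular uniform ultrafilter on $\omega_1$ has at least the consistency strength of an inaccessible stationary limit of measurable cardinals.
There is still a wide gap between this and our hypothesis.

\begin{Question}
Does the consistency of a nonregular uniform ultrafilter on $\omega_1$ imply the consistency of a uniform ultrafilter on $\omega_1$ with a small ultrapower?
\end{Question}

The proof of Claim~\ref{claim:fip} depends on the way Cohen conditions can be projected to a level of the tree and lifted back.
We do not see a substitute for this in a measure algebra.

\begin{Question}
Does Theorem~\ref{thm:main} for $\lambda = \omega$ remain true with random reals in place of Cohen reals?
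\end{Question}

Lastly, Theorem~\ref{thm:others}(2) treats one cardinal at a time.

\begin{Question}
Is it consistent that every uncountable successor cardinal carries a uniform ultrafilter with a small ultrapower?
\end{Question}

\end{document}
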